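\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\ve}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf Central Zeros of $GL(2)\times GL(4)$ Rankin-Selberg}
\smallskip
\centerline{\Large\bf $L$-functions Determine Cusp Forms}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\,
We show that a cusp form on $GL(2)$ with given central character is determined
by the set of twists for which its central $L$-value vanishes.
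Let $\pi$ and $\pi'$ be distinct cuspidal representations of $GL(2)$ over a number field,
with the same central character. We construct infinitely many cuspidal
representations $\phi$ of $GL(4)$ such that $L(1/2,\pi\otimes\phi)=0$ and
$L(1/2,\pi'\otimes\phi)\neq0$, although both root numbers are $+1$.
The least conductor of such a $\phi$ is bounded polynomially in the conductors of $\pi$ and $\pi'$.
For two holomorphic forms, or two Maass forms, of level one, we find a separating twist of level one.

\section{Introduction}

How much of a modular form can be recovered from the central values of its twists?
Luo and Ramakrishnan \cite{LR1997} proved that the numbers $L(1/2,f\otimes\chi_d)$,
with $\chi_d$ quadratic, determine a holomorphic newform $f$.
Their theorem has been carried over to twists by $GL(2)$ forms (\cite{Lu1999}, \cite{GHS2009}),
to forms on $GL(3)$ (\cite{CD2005}, \cite{Liu2010}, \cite{KL2020})
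and to pairs of forms \cite{AP2024}, and it has been made effective (\cite{Mu2010}, \cite{MS2015}).
Pi \cite{Pi2018}, whose paper is our starting point, treats twists of a holomorphic form
by Hecke-Maass cusp forms for $SL_3(\Z)$.

All these results compare central values as complex numbers, and recover Hecke eigenvalues
from the main term of a moment. In the conjectures of Birch and Swinnerton-Dyer and of Bloch and Kato,
however, the first question about a central value is whether it is zero.
One may ask if this information alone determines the form.
Parshin and Zarhin \cite{PZ1989} raised a question of this kind for the ranks of an abelian variety
over finite extensions of its field of definition. Kisilevsky \cite{Ki2004} showed that the parities of the
analytic ranks of an elliptic curve over quadratic fields determine its conductor up to squares.

There are two obstacles. First, root numbers cannot separate forms in general.
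If $f$ is any even Maass form for $SL_2(\Z)$, then the twist of $f$ by any self-dual
representation has root number $+1$ (see the proof of Lemma \ref{lemma-sign}).
Second, the answer is negative for twists by characters.
The three normalized eigenforms of weight $36$ for $SL_2(\Z)$ are permuted by the Galois group
through the full symmetric group \cite{Bu1996}. Hence they are permuted cyclically by an automorphism
of $\C$ which fixes all roots of unity. By Shimura's theorem \cite[Theorem 1]{Sh1977},
their twisted central values vanish for exactly the same Dirichlet characters.

In this paper we show that the answer is positive for twists by cusp forms on $GL(4)$.
The following notation is used throughout.

\begin{itemize}
\item $F$ is a number field with adele ring $\A$. Cuspidal representations are unitary.
We write $\pi^\vee$ for the dual of $\pi$, $\omega_\pi$ for its central character
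and $C(\pi)$ for its analytic conductor.

\item $\pi$ and $\pi'$ are cuspidal representations of $GL_2(\A)$ with the same central
character $\omega$, and $Q=2+C(\pi)+C(\pi')$.

\item For a prime ideal $\p$ of $F$, $\mathcal F(\p)$ is the set of cuspidal representations $\sigma$ of
$PGL_2(\A)$ which are spherical at all places $v\neq\p$, including the archimedean ones,
and for which $\sigma_\p$ is the Steinberg representation $\St$.
For $F=\Q$ these are the even Maass newforms of level $p$ with root number $-1$.
\end{itemize}

\begin{thm}\label{thm-main}
Suppose that $\pi\not\simeq\pi'$. Then there are infinitely many cuspidal representations $\phi$ of $GL_4(\A)$
with central character $\omega^{-2}$ such that $\pi\otimes\phi$ and $\pi'\otimes\phi$
both have root number $+1$ and
\begin{equation}\label{main-formula}
\mathop{\rm ord}_{s=1/2}L(s,\pi\otimes\phi)\geq2,\qquad L(1/2,\pi'\otimes\phi)\neq0.
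\end{equation}
At least one of them satisfies $C(\phi)\leq Q^A$, where $A$ depends only on $F$.
The number of them with $C(\phi)\leq x$ is $\gg_{\pi,\pi'}x^{1/2}/\log x$ as $x\to\infty$.
\end{thm}

No condition is imposed on the ramification or on the archimedean components.

\begin{cor}\label{cor-main}
Let $\pi$ and $\pi'$ be cuspidal representations of $GL_2(\A)$ with central character $\omega$. Suppose that
\[
L(1/2,\pi\otimes\phi)=0\quad\Longrightarrow\quad L(1/2,\pi'\otimes\phi)=0
\]
for all cuspidal $\phi$ on $GL_4(\A)$ with central character $\omega^{-2}$ and $C(\phi)\leq Q^A$.
Then $\pi\simeq\pi'$. The same conclusion holds if the implication is true for all but finitely many
cuspidal $\phi$ with this central character.
\end{cor}

The separating twists are the tensor products $\phi=\pi^\vee\boxtimes\sigma$ with $\sigma\in\mathcal F(\p)$.
For these, $L(s,\pi\otimes\phi)$ is a product of two $L$-functions of sign $-1$, while
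$L(s,\pi'\otimes\phi)$ is a triple product $L$-function.
Our second theorem determines the large primes for which some such triple product is non-zero at the centre.
For $\pi\not\simeq\pi'$, let $\Xi$ be the group of Hecke characters $\chi$ with $\chi^2=1$
such that twisting by $\chi$ permutes the set $\{\pi,\pi'\}$.
Let $\xi_0(\chi)=\pm1$ be the sign of this permutation.
A prime $\p$ at which $\pi$ and $\pi'$ are unramified is called \emph{admissible} if
\[
\chi(\p)=\xi_0(\chi)\qquad\text{for all }\chi\in\Xi.
\]
The admissible primes have density $1/|\Xi|\geq1/8$. The group $\Xi$ is trivial unless $\pi'$ is a quadratic twist of $\pi$
or both are induced from the same quadratic extension.

\begin{thm}\label{thm-triple}
There is a constant $B$, depending only on $F$, with the following property.
Suppose that $\pi\not\simeq\pi'$ and $N\p\geq Q^B$. Then
\[
L(1/2,\pi'\otimes\pi^\vee\otimes\sigma)\neq0\quad\text{for some }\sigma\in\mathcal F(\p)
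\]
if and only if $\p$ is admissible. In that case one can take $C(\sigma)\leq Q^BN\p$.
\end{thm}

In level one, which is the setting of \cite{Pi2018}, no auxiliary prime is needed.

\begin{thm}\label{thm-level-one}
Let $f$ and $g$ be distinct normalized Hecke cusp forms for $SL_2(\Z)$.

{\rm(i)} If $f$ and $g$ are holomorphic of weights $k$ and $l$, there is a holomorphic Hecke cusp form $h$
for $SL_2(\Z)$ of weight $k+l$ or $k+l+2$ such that $\phi=f\boxtimes h$ is cuspidal,
$L(1/2,f\otimes\phi)=0$ and $L(1/2,g\otimes\phi)\neq0$.

{\rm(ii)} If $f$ and $g$ are Maass forms, there is a Hecke-Maass cusp form $\phi$ for $SL_4(\Z)$ such that
$L(1/2,f\otimes\phi)=0$ and $L(1/2,g\otimes\phi)\neq0$.
\end{thm}

We prove Theorem \ref{thm-triple} by evaluating a first moment in the form of a sum of squared periods.
The device of computing the norm of a product of two cusp forms, one of them translated at $\p$,
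from bounds for Hecke eigenvalues is taken from Venkatesh \cite{Ve2010} and Michel and Venkatesh \cite{MV2010}.
Zacharias (\cite{Za2018}, \cite{Za2019}) and Miao \cite{Mi2025} developed it into
reciprocity formulas for first moments of triple product $L$-functions.
Here we must isolate the forms $\sigma$ of global root number $-1$, for arbitrarily ramified $\pi$ and $\pi'$.
We contract the two forms along a common type of the maximal compact subgroup.
This forces $\sigma$ to be spherical away from $\p$, so that its root number is the eigenvalue of the
Atkin-Lehner involution at $\p$. The involution exchanges the two factors of the product, and the
antisymmetric part has a main term precisely because $\pi\not\simeq\pi'$.
The local relation between root numbers and the symmetry of trilinear forms is due to Prasad \cite{Pr2007}.

We do not know whether $GL(4)$ can be replaced by $GL(3)$.
The natural candidates are the quadratic twists of $\Ad\pi$, but they lead to a non-vanishing problem
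for quadratic twists in degree six which we cannot solve.
Our twists are not Artin representations, so the question of Parshin and Zarhin itself is not answered here.
For unequal central characters we have only the partial result in section \ref{subsec-central}.

Section 2 contains the spectral theory, the choice of test vectors and the facts on $L$-functions that we need.
Theorems \ref{thm-triple}, \ref{thm-main} and \ref{thm-level-one} are proved in sections 3, 4 and 5, respectively.

\section{Preliminaries}

Implied constants may depend on $F$. Since $Q\geq2$, such constants can be absorbed into $Q^{O(1)}$.

\subsection{Automorphic forms for $GL(2)$}
Let $G=GL_2$, with centre $Z$, and let $K=\prod_vK_v$, where $K_v$ is $O(2)$, $U(2)$ or $GL_2(\mathcal O_v)$.
We give $X=Z(\A)G(F)\backslash G(\A)$ its invariant probability measure.
A Hecke character $\chi$ is also regarded as the function $\chi(\det g)$ on $G(\A)$.

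Let $\p$ be a prime of norm $q$ with uniformizer $\varpi$.
Let $K_0(\p)\subset K$ consist of the elements whose lower left entry at $\p$ is divisible by $\varpi$.
It is normalized by
\[
w=\begin{pmatrix}&1\\ \varpi&\end{pmatrix}\in G(F_\p).
\]
For a function $u$ on $G(\A)$ put
\[
(Wu)(g)=u(gw),\qquad (Pu)(g)=\int_{K_\p}u(gk)\,dk,
\]
where $K_\p$ has volume one. On $L^2(X)$ the operator $W$ is a unitary involution and $P$ is an orthogonal projection.

On $K_\p$-invariant functions, $T=PW$ is the usual Hecke operator divided by $q+1$.
In a representation with Satake parameters $\alpha,\beta$ at $\p$ it acts by $q^{1/2}(\alpha+\beta)/(q+1)$.
For cuspidal representations one has $|\alpha|,|\beta|\leq q^{7/64}$ by \cite{BB2011},
and for unitary Eisenstein series $|\alpha|=|\beta|=1$.
In both cases the eigenvalue of $T$ has absolute value at most
\[
\delta:=2q^{-25/64}.
\]
The rest of $L^2(X)$ is spanned by the characters $\chi$ with $\chi^2=1$,
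and $W\chi=\chi(\p)\chi$ if $\chi$ is unramified at $\p$. The spectral decomposition therefore gives the following.

\begin{lemma}\label{lemma-mixing}
If $u_1,u_2\in L^2(X)$ are $K_\p$-invariant, then
\[
\Big|\langle u_1,Wu_2\rangle-\sum_{\chi}\chi(\p)\langle u_1,\chi\rangle\overline{\langle u_2,\chi\rangle}\Big|
\leq\delta\|u_1\|\|u_2\|,
\]
where $\chi$ runs over the Hecke characters with $\chi^2=1$ which are unramified at $\p$.
\end{lemma}

Each $\sigma\in\mathcal F(\p)$ has a $K_0(\p)$-invariant unit vector $u_\sigma$, unique up to a scalar.
The next lemma allows us to discard the oldforms and the continuous spectrum.

\begin{lemma}\label{lemma-projection}
Suppose that $\delta\leq1/2$. Let $\Psi\in L^2(X)$ be $K_0(\p)$-invariant with $W\Psi=-\Psi$. Then
\[
0\leq\|\Psi\|^2-\sum_{\sigma\in\mathcal F(\p)}|\langle\Psi,u_\sigma\rangle|^2\leq16\|P\Psi\|^2.
\]
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the space of $K_0(\p)$-invariant $u\in L^2(X)$ with $Pu=0$ and $Wu=-u$.
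An irreducible unitary representation of $PGL_2(F_\p)$ with a non-zero Iwahori-fixed vector is either spherical,
or $\St$, or the unramified quadratic twist of $\St$.
In the first case the Iwahori-fixed space is spanned by $e$ and $We$, where $e$ is the spherical vector.
A vector with $Pu=0$ and $Wu=-u$ is orthogonal to both, so it is zero.
In the other two cases the Iwahori-fixed space is a line on which $P=0$, and $W$ acts on it by $-1$ and $+1$, respectively.
The Steinberg representation is not a local component of the continuous or residual spectrum.
By multiplicity one, the $u_\sigma$ form an orthonormal basis of $\mathcal S$.

On $L^2(X)^K$ the kernel of $1-T$ is spanned by characters $\chi$ with $W\chi=\chi$.
These are orthogonal to $\Psi$, and hence to $P\Psi$.
On the orthogonal complement of this kernel we have $1-T\geq1/2$.
So there is $u\in L^2(X)^K$ with
\[
(1-T)u=P\Psi,\qquad\|u\|\leq2\|P\Psi\|.
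\]
Put $\Psi_0=u-Wu$. Then $W\Psi_0=-\Psi_0$ and $P\Psi_0=P\Psi$, so that $\Psi-\Psi_0\in\mathcal S$.
Both $u$ and $Wu$ are orthogonal to $\mathcal S$. Thus $\Psi-\Psi_0$ is the projection of $\Psi$ to $\mathcal S$,
and the difference in the lemma equals $\|\Psi_0\|^2\leq4\|u\|^2$.
\end{proof}

\subsection{The choice of the test vectors}\label{subsec-vectors}
Let $\n$ be the least common multiple of the conductors of $\pi$ and $\pi'$, so that $N\n\leq Q^2$.
Let $K(\n)$ be the principal congruence subgroup of level $\n$ in $\prod_{v<\infty}K_v$.

\begin{lemma}\label{lemma-type}
There is an irreducible representation $\tau$ of $K$ which occurs in both $\pi$ and $\pi'$,
is trivial on $K(\n)$, and has weights $O(Q)$ at the archimedean places.
In particular $D:=\dim\tau\leq Q^{O(1)}$.
\end{lemma}

\begin{proof}
We choose $\tau=\otimes\tau_v$ place by place. For finite $v\nmid\n$ let $\tau_v$ be trivial.

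Let $v\mid\n$, and write $c(\cdot)$ for conductor exponents. For $j\geq c(\omega_v)$ let $V_j$ be the representation of $K_v$
induced from the character $\left(\begin{smallmatrix}*&*\\ *&d\end{smallmatrix}\right)\mapsto\omega_v(d)$
of the Hecke congruence subgroup of exponent $j$ (the trivial character if $j=0$).
Put $V_j=0$ for $j<c(\omega_v)$.
By \cite{Ca1973b}, $V_j/V_{j-1}$ is irreducible for $j\geq c(\omega_v)$.
Frobenius reciprocity and the theory of newvectors \cite{Ca1973a} give
\[
\dim\mathrm{Hom}_{K_v}(V_j,\pi_v)=\max\{0,\,j-c(\pi_v)+1\},
\]
and likewise for $\pi'_v$. Hence $\tau_v=V_m/V_{m-1}$, with $m=\max\{c(\pi_v),c(\pi'_v)\}$, occurs in both.

Let $v$ be archimedean. Choose an integer $1\leq m\ll Q$ with $(-1)^m=\omega_v(-1)$ which is at least as large as
the minimal weights of $\pi_v$ and $\pi'_v$.
If $v$ is real, both representations contain the two-dimensional representation of $O(2)$ with weights $\pm m$.
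If $v$ is complex, both are principal series, and they contain the $(m+1)$-dimensional irreducible representation of $U(2)$
on which the centre acts by $\omega_v$. We take this representation as $\tau_v$.
\end{proof}

Fix an orthonormal basis of $\tau$ and isometric $K$-embeddings of $\tau$ into $\pi$ and $\pi'$.
Let
\[
\varphi_1,\dots,\varphi_D\in\pi,\qquad\varphi'_1,\dots,\varphi'_D\in\pi'
\]
be the images of the basis. These cusp forms do not depend on $\p$.

Let $\mathfrak g=\mathfrak{sl}_2(F_\infty)$, where $F_\infty=F\otimes_\Q\mathbb R$, and let
$\Delta=-\sum Y_j^2$, where $\{Y_j\}$ is an orthonormal basis of $\mathfrak g$ for the inner product
given by the Killing form and the Cartan involution.
The following standard estimate (compare \cite[\S2.4]{MV2010}) is needed only for the dependence on $Q$.

\begin{lemma}\label{lemma-sup}
Let $\varphi$ be one of the $\varphi_i$ or $\varphi_i'$, and let $U$ be a monomial in the $Y_j$. Then
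$\|U\varphi\|_\infty\leq Q^{O_U(1)}$.
\end{lemma}

\begin{proof}
The operator $\Delta$ is a linear combination of the Casimir operators of $\mathfrak g$ and of its maximal compact subalgebra.
So $\varphi$ is an eigenfunction of $\Delta$ with eigenvalue at most $Q^{O(1)}$.
Nelson's inequality $\|U\varphi\|\ll_U\|(1+\Delta)^{\deg U}\varphi\|$ (see \cite{Ne1959}) gives $\|U\varphi\|\leq Q^{O_U(1)}$.

Put $n(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)$ for $x\in\A$.
For real $y\geq1$ let $a(y)$ be $\mathrm{diag}(y,1)$ at every archimedean place and $1$ at the finite places.
By reduction theory there is a compact set $\Omega\subset G(\A)$ such that every point of $X$ is represented by some
$g=n(x)a(y)c$ with $c\in\Omega$.
Let $\mathcal B$ be a fixed small ball about the identity in $SL_2(F_\infty)$.
The image of $g\mathcal BK(\n)$ in $PGL_2(\A)$ maps to $X$ with multiplicity $\ll y^{O(1)}$,
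and $K(\n)$ has index at most $N\n^4$. Sobolev's inequality on $\mathcal B$ now yields
\begin{equation}\label{crude}
|U\varphi(n(x)a(y)c)|\leq y^bQ^{O_U(1)},
\end{equation}
with a positive integer $b$ depending only on $F$.

As a function of $x\in F\backslash\A$, the quantity $U\varphi(n(x)a(y)c)$ is invariant under $M\widehat{\mathcal O}$ for some
positive integer $M\leq Q^{O(1)}$. It is thus a function on the torus $F_\infty/M\mathcal O$, and it has mean zero by cuspidality.
Such a function is bounded by $O(M^b)$ times the supremum of its derivatives of order $b$.
A derivative in $x$ equals $y^{-1}$ times a right derivative along a bounded element of $\mathfrak g$.
Applying (\ref{crude}) to monomials of degree $b+\deg U$, we obtain the bound $(M/y)^by^bQ^{O_U(1)}$.
\end{proof}

\subsection{Rankin-Selberg $L$-functions}\label{subsec-RS}
If $\rho$ and $\rho'$ are isobaric sums of cuspidal representations, then $L(s,\rho\otimes\rho')$ is holomorphic at
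$s=1/2$ (see \cite{MW1989}). If both are self-dual and the root number $\ve(\rho\otimes\rho')$ is $-1$, it vanishes there.

For cuspidal $\pi_1,\pi_2$ on $GL_2(\A)$, the adjoint lift $\Ad\pi_1$ on $GL_3(\A)$ exists by \cite{GJ1978},
and the tensor product $\pi_1\boxtimes\pi_2$ on $GL_4(\A)$ exists by \cite[Theorem M]{Ra2000}.
They are isobaric sums of cuspidal representations and have the expected Langlands parameters at all places.
Hence for $\sigma$ cuspidal on $PGL_2(\A)$ and $\phi=\pi^\vee\boxtimes\sigma$, we have $\omega_\phi=\omega^{-2}$ and
\begin{align}
L(s,\pi\otimes\phi)&=L(s,\sigma)L(s,\Ad\pi\otimes\sigma),\label{factor-1}\\
L(s,\pi'\otimes\phi)&=L(s,\pi'\otimes\pi^\vee\otimes\sigma)=L(s,(\pi'\boxtimes\pi^\vee)\otimes\sigma).\label{factor-2}
\end{align}
The same identities hold for root numbers.

Recall from \cite{LL1979} that $\pi_1\otimes\chi\simeq\pi_1$ with $\chi\neq1$ if and only if
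$\pi_1$ is the automorphic induction $I(\psi)$ of a Hecke character $\psi$ of the quadratic extension $E/F$ attached to $\chi$.
Then $\pi_1$ is called dihedral, and $\omega_{\pi_1}=\chi\cdot\psi|_{\A^\times}$.
We write $\psi^c$ for the Galois conjugate of $\psi$.
The cuspidality criterion of \cite[Theorem M]{Ra2000} is as follows.
If neither $\pi_1$ nor $\pi_2$ is dihedral, then $\pi_1\boxtimes\pi_2$ is cuspidal unless $\pi_2$ is a twist of $\pi_1$.
If $\pi_1=I(\psi)$, it is cuspidal provided that the base change $\pi_{2,E}$ is cuspidal and is not isomorphic to its twist by $\psi^c/\psi$.

\begin{lemma}\label{lemma-cuspidal}
If $\p\nmid\n$ and $\sigma\in\mathcal F(\p)$, then $\pi^\vee\boxtimes\sigma$ is cuspidal.
\end{lemma}

\begin{proof}
No twist of $\pi^\vee_\p$ is Steinberg, so $\sigma$ is not a twist of $\pi^\vee$.
A dihedral representation has no Steinberg component. So $\sigma$ is not dihedral, and $\sigma_E$ is cuspidal for each quadratic $E/F$.
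As $\sigma_E$ is Steinberg above $\p$, it has no non-trivial self-twist. The criterion applies in both cases.
\end{proof}

We use one direction of Jacquet's conjecture, proved over every number field by Harris and Kudla \cite{HK2004}.

\begin{lemma}\label{lemma-HK}
Let $\pi_1,\pi_2,\pi_3$ be cuspidal representations of $GL_2(\A)$ whose central characters have trivial product.
If $\int_Xf_1f_2f_3\neq0$ for some $f_j\in\pi_j$, then $L(1/2,\pi_1\otimes\pi_2\otimes\pi_3)\neq0$.
\end{lemma}

All local factors of the triple product are finite at $s=1/2$ \cite[Proposition 2.2]{HK2004}, so it is immaterial
whether the archimedean factors are included.

\subsection{Root numbers}

\begin{lemma}\label{lemma-sign}
Let $\rho$ be a self-dual isobaric representation of $GL_n(\A)$ which is unramified at $\p$, and let $\sigma\in\mathcal F(\p)$. Then
\[
\ve(\rho\otimes\sigma)=(-1)^n\omega_\rho(\p).
\]
\end{lemma}

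\begin{proof}
We identify local representations with their Langlands parameters and use the formulas of \cite{Ta1979}.
For $v\neq\p$ we have $\sigma_v=\nu\oplus\nu^{-1}$, where $\nu$ is a power of $|\cdot|_v$.
So $\rho_v\otimes\sigma_v=V\oplus V^\vee$ with $V=\rho_v\otimes\nu$, and the local root number is
$\det V(-1)=\omega_{\rho,v}(-1)$.
The product of these numbers over $v\neq\p$ is $\omega_{\rho,\p}(-1)=1$.

At $\p$ the determinant of $\rho_\p\otimes\St$ is trivial, so we may use an unramified additive character.
Write $\rho_\p=\alpha_1\oplus\dots\oplus\alpha_n$ with unramified characters $\alpha_j$.
The root number of $\alpha_j\otimes\St$ is $-\alpha_j(\varpi)$, and the product over $j$ is $(-1)^n\omega_\rho(\p)$.
\end{proof}

\section{Proof of Theorem \ref{thm-triple}}

Assume that $\pi\not\simeq\pi'$.
Every self-twist of $\pi$ is a constituent of $\pi\boxtimes\pi^\vee$, so there are at most four of them, and $|\Xi|\leq8$.
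Each $\chi\in\Xi$ is unramified at the finite places $v\nmid\n$, because $\pi_v$ and $\pi_v\otimes\chi_v$ are both unramified there.
Thus a prime $\p\nmid\n$ defines a character $\xi_\p:\chi\mapsto\chi(\p)$ of $\Xi$.
By Chebotarev's theorem, each character of $\Xi$ arises from a set of primes of density $1/|\Xi|$.
The prime $\p$ is admissible if and only if $\xi_\p=\xi_0$.

Let $\p\nmid\n$ with $\delta\leq1/2$. With the vectors of section \ref{subsec-vectors}, we put
\[
\Phi=\frac1{\sqrt D}\sum_{i=1}^D\varphi'_i\cdot\overline{W\varphi_i},\qquad
\mathcal A(\p)=\sum_{\sigma\in\mathcal F(\p)}|\langle\Phi,u_\sigma\rangle|^2.
\]
Since $\pi$ and $\pi'$ have the same central character, $\Phi$ is a function on $X$.
For $v\neq\p$, the group $K_v$ acts on the tuples $(\varphi'_i)$ and $(W\varphi_i)$ by the same unitary matrices.
At $\p$ all these vectors are Iwahori-fixed. Hence $\Phi$ is $K_0(\p)$-invariant.
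By Lemma \ref{lemma-HK},
\begin{equation}\label{period-L}
\langle\Phi,u_\sigma\rangle\neq0\quad\Longrightarrow\quad L(1/2,\pi'\otimes\pi^\vee\otimes\sigma)\neq0.
\end{equation}
We shall show that all these central values vanish if $\p$ is not admissible, and that for admissible $\p$
\begin{equation}\label{moment}
\mathcal A(\p)=\frac{|\Xi|}2+O\big(Q^{O(1)}q^{-25/64}\big).
\end{equation}

\subsection{The non-admissible primes}\label{subsec-nonadmissible}
Suppose that $\chi(\p)\neq\xi_0(\chi)$ for some $\chi\in\Xi$, and let $\sigma\in\mathcal F(\p)$.

If $\xi_0(\chi)=-1$, then $\pi'\simeq\pi\otimes\chi$ and $\chi(\p)=1$. We have
$\pi'\boxtimes\pi^\vee=\chi\boxplus(\Ad\pi\otimes\chi)$, and $\ve(\chi\otimes\sigma)=-1$ by Lemma \ref{lemma-sign}.

If $\xi_0(\chi)=1$, then $\chi(\p)=-1$, and $\chi$ is a non-trivial self-twist of both representations.
Write $\pi=I(\psi)$ and $\pi'=I(\psi')$. Then
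\[
\pi'\boxtimes\pi^\vee=I(\psi'/\psi)\boxplus I(\psi'/\psi^c).
\]
The equality of the central characters shows that $\psi'/\psi$ is trivial on $\A^\times$.
So $I(\psi'/\psi)$ is self-dual with central character $\chi$, and
$\ve(I(\psi'/\psi)\otimes\sigma)=\chi(\p)=-1$ by Lemma \ref{lemma-sign}.

In both cases (\ref{factor-2}) is a product of two functions holomorphic at $s=1/2$, one of which vanishes there.
This proves the ``only if'' part of the theorem. By (\ref{period-L}) it also gives
\begin{equation}\label{A-zero}
\mathcal A(\p)=0\qquad\text{if }\xi_\p\neq\xi_0.
\end{equation}

\subsection{The oldforms and the continuous spectrum}
Let $\Psi=\frac12(\Phi-W\Phi)$. Then $W\Psi=-\Psi$, and $\langle\Psi,u_\sigma\rangle=\langle\Phi,u_\sigma\rangle$ because $Wu_\sigma=-u_\sigma$.
As $w^2$ is the scalar $\varpi$, we have
\begin{equation}\label{W-Phi}
W\Phi=\frac{\overline{\omega(\p)}}{\sqrt D}\sum_{j=1}^DW\varphi'_j\cdot\overline{\varphi_j}.
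\end{equation}
Let $t$ and $t'$ be the eigenvalues of $T$ on the $K_\p$-invariant vectors of $\pi$ and $\pi'$, so that $|t|,|t'|\leq\delta$.
Since $\varphi_i$ and $\varphi'_i$ are $K_\p$-invariant,
\[
P\Psi=\frac{\overline t-\overline{\omega(\p)}\,t'}{2\sqrt D}\sum_{i=1}^D\varphi'_i\overline{\varphi_i}.
\]
Thus $\|P\Psi\|\leq\delta Q^{O(1)}$ by Lemmas \ref{lemma-type} and \ref{lemma-sup}. Lemma \ref{lemma-projection} now gives
\begin{equation}\label{A-split}
\mathcal A(\p)=\frac12\|\Phi\|^2-\frac12\langle\Phi,W\Phi\rangle+O(\delta^2Q^{O(1)}).
\end{equation}

\subsection{The term $\|\Phi\|^2$}
We expand the square and group together the two translated factors. By Lemmas \ref{lemma-mixing} and \ref{lemma-sup},
\begin{equation}\label{norm}
\|\Phi\|^2=\frac1D\sum_{i,j}\big\langle\varphi'_i\overline{\varphi'_j},\,W(\varphi_i\overline{\varphi_j})\big\rangle
=\sum_\chi a_\chi\chi(\p)+O(\delta Q^{O(1)}),
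\end{equation}
where
\[
a_\chi=\frac1D\sum_{i,j}\langle\varphi'_i\overline{\varphi'_j},\chi\rangle\,
\overline{\langle\varphi_i\overline{\varphi_j},\chi\rangle}.
\]
Non-isomorphic cuspidal representations are orthogonal. So $a_\chi=0$ unless $\pi\otimes\chi\simeq\pi$ and
$\pi'\otimes\chi\simeq\pi'$, in which case $\chi\in\Xi$.
The orthonormality of the $\varphi_i$ and of the $\varphi_i'$ gives $a_1=1$.

\subsection{The term $\langle\Phi,W\Phi\rangle$}
By (\ref{W-Phi}), the two translated factors now come from different representations.
Put $u_{ij}=\varphi'_i\varphi_j\overline\omega$. This is a $K_\p$-invariant function on $X$, and
\[
u_{ij}\cdot\overline{Wu_{ji}}=\omega(\p)\,\varphi'_i\,\varphi_j\,\overline{W\varphi'_j}\;\overline{W\varphi_i}.
\]
Hence, again by Lemmas \ref{lemma-mixing} and \ref{lemma-sup},
\begin{equation}\label{cross}
\langle\Phi,W\Phi\rangle=\frac1D\sum_{i,j}\langle u_{ij},Wu_{ji}\rangle
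=\sum_\chi b_\chi\chi(\p)+O(\delta Q^{O(1)}),
\end{equation}
where
\[
b_\chi=\frac1D\sum_{i,j}\langle u_{ij},\chi\rangle\overline{\langle u_{ji},\chi\rangle}.
\]
The number $\langle u_{ij},\chi\rangle$ is the inner product of $\varphi'_i\in\pi'$ with
$\overline{\varphi_j}\,\omega\chi\in\pi^\vee\otimes\omega\chi\simeq\pi\otimes\chi$.
So $b_\chi=0$ unless $\pi'\simeq\pi\otimes\chi$, in which case $\chi\in\Xi$.
In particular $b_1=0$, because $\pi\not\simeq\pi'$.

\subsection{The main term}
For a character $\xi$ of $\Xi$ put
\[
\mathcal M(\xi)=\frac12\sum_{\chi\in\Xi}(a_\chi-b_\chi)\xi(\chi).
\]
The numbers $a_\chi$ and $b_\chi$ do not depend on $\p$. By (\ref{A-split}), (\ref{norm}) and (\ref{cross}),
\[
\mathcal A(\p)=\mathcal M(\xi_\p)+O(\delta Q^{O(1)}).
\]
If $\xi\neq\xi_0$, we let $N\p\to\infty$ through primes with $\xi_\p=\xi$, and deduce from (\ref{A-zero}) that $\mathcal M(\xi)=0$.
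Orthogonality of characters then gives
\[
\mathcal M(\xi_0)=\sum_\xi\mathcal M(\xi)=\frac{|\Xi|}2(a_1-b_1)=\frac{|\Xi|}2,
\]
which proves (\ref{moment}).

Take $B$ large in terms of $F$, and let $N\p\geq Q^B$. Then $\p\nmid\n$ and $\delta\leq1/2$.
If $\p$ is admissible, we have $\mathcal A(\p)\geq1/4$.
Write $\Delta u_\sigma=\lambda_\sigma u_\sigma$. Since $W$ commutes with $\mathfrak g$,
Bessel's inequality and Lemma \ref{lemma-sup} give
\[
\sum_{\sigma\in\mathcal F(\p)}\lambda_\sigma^2|\langle\Phi,u_\sigma\rangle|^2\leq\|\Delta\Phi\|^2\leq Q^{O(1)},
\]
uniformly in $\p$. So some $\sigma$ with $\langle\Phi,u_\sigma\rangle\neq0$ has $\lambda_\sigma\leq Q^{O(1)}$.
It has conductor $\p$ and is spherical at the archimedean places, so $C(\sigma)\leq Q^{O(1)}N\p$.
After enlarging $B$, Theorem \ref{thm-triple} follows from (\ref{period-L}). \qed

\section{Proof of Theorem \ref{thm-main}}

\subsection{Construction of the twists}
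Let $\p$ be admissible with $N\p\geq Q^B$. Let $\sigma$ be given by Theorem \ref{thm-triple}, and put
$\phi=\pi^\vee\boxtimes\sigma$. It has central character $\omega^{-2}$ and is cuspidal by Lemma \ref{lemma-cuspidal}.
By (\ref{factor-2}) we have $L(1/2,\pi'\otimes\phi)\neq0$.

The representations $1$, $\Ad\pi$ and $\pi'\boxtimes\pi^\vee$ are self-dual with trivial central character,
of degrees $1$, $3$ and $4$. Lemma \ref{lemma-sign} gives
\[
\ve(\sigma)=\ve(\Ad\pi\otimes\sigma)=-1,\qquad\ve(\pi'\otimes\phi)=1.
\]
Thus both factors in (\ref{factor-1}) vanish at $s=1/2$, and $\ve(\pi\otimes\phi)=1$. This proves (\ref{main-formula}).

\subsection{Estimation of the conductor}
We have $C(\phi)\ll C(\pi)^2C(\sigma)^2\leq Q^{O(1)}N\p^2$.
Different primes give different $\phi$, since $\p$ is the only prime not dividing $\n$ at which $\phi$ ramifies.
The admissible primes have positive density, so we obtain $\gg x^{1/2}/\log x$ twists with $C(\phi)\leq x$.

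The characters in $\Xi$ have order at most two and are unramified at the primes not dividing $\n$, so their conductors divide $4\n$.
They cut out an abelian extension of $F$ of degree at most $8$ and absolute discriminant at most $Q^{O(1)}$.
The admissible primes are those not dividing $\n$ with a prescribed Frobenius element in this extension.
By the lower bound in Chebotarev's theorem \cite[Theorem 3.1]{TZ2017}, there is $c=c(F)$ such that for $x\geq Q^c$
the number of primes of norm at most $x$ with a prescribed Frobenius element is $\gg Q^{-c}x/\log x$.
There are $O(Q^B)$ primes of norm less than $Q^B$. Hence there is an admissible prime with $Q^B\leq N\p\leq Q^{O(1)}$.
For this prime $C(\phi)\leq Q^A$. This proves Theorem \ref{thm-main}, and Corollary \ref{cor-main} follows at once. \qed

\subsection{Unequal central characters}\label{subsec-central}
In this subsection only, we allow $\pi$ and $\pi'$ to have any central characters $\omega$ and $\omega'$ of finite order.
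Let $\mathcal Z(\pi)$ be the set of cuspidal $\phi$ on $GL_4(\A)$ with $\omega_\phi$ of finite order and $L(1/2,\pi\otimes\phi)=0$.

\begin{cor}
If $\pi$ is not dihedral and $\mathcal Z(\pi)=\mathcal Z(\pi')$, then $\pi'\simeq\pi\otimes\nu$ for a character $\nu$ of odd order.
In particular $\pi'\simeq\pi$ if the order of $\omega'/\omega$ is a power of $2$.
\end{cor}

\begin{proof}
The complex conjugate of $L(1/2,\pi\otimes\phi)$ is $L(1/2,\pi^\vee\otimes\phi^\vee)$, and $\pi^\vee\simeq\pi\otimes\omega^{-1}$.
So $\mathcal Z(\pi)$ is stable under the involution $\phi\mapsto\phi^\vee\otimes\omega^{-1}$.
Being equal to $\mathcal Z(\pi')$, it is also stable under $\phi\mapsto\phi^\vee\otimes\omega'^{-1}$.
With $\mu=\omega'/\omega$, it follows that $\mathcal Z(\pi\otimes\mu^j)=\mathcal Z(\pi)$ for all $j$.
If some $\mu^j$ had order two, Corollary \ref{cor-main} would give $\pi\otimes\mu^j\simeq\pi$, and $\pi$ would be dihedral.
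So $\mu$ has odd order, and $\mu=\nu^2$ for a power $\nu$ of $\mu$.
Now apply Corollary \ref{cor-main} to $\pi\otimes\nu$ and $\pi'$.
\end{proof}

\section{Proof of Theorem \ref{thm-level-one}}

A character which twists a cusp form for $SL_2(\Z)$ into another is unramified at all primes and has trivial square, so it is trivial.
Hence these forms are not dihedral, and distinct ones are not twists of each other.
By the criterion in section \ref{subsec-RS}, $f\boxtimes h$ is cuspidal for every normalized Hecke cusp form $h\neq f$ of level one.
In view of (\ref{factor-1}), (\ref{factor-2}) and Lemma \ref{lemma-HK}, it suffices to find such an $h$, of the required kind
and of root number $-1$, which is not orthogonal to some sum of products of derivatives of $f$ and $g$.
Here derivatives are taken with the Maass raising and lowering operators.

\subsection{Holomorphic forms}
Put
\[
J=\begin{cases}fg&\text{if }k+l\equiv2\bmod4,\\[2pt]
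kfg'-lf'g&\text{if }k+l\equiv0\bmod4.\end{cases}
\]
The second expression is the first Rankin-Cohen bracket. It equals $kf\cdot R_lg-lR_kf\cdot g$, where $R_k=\partial_z+k/(2iy)$.
In both cases $J$ is a holomorphic cusp form for $SL_2(\Z)$ of weight $m\in\{k+l,k+l+2\}$ with $m\equiv2\bmod4$.

We have $J\neq0$. This is clear for the product. The coefficient of $e^{4\pi iz}$ in the bracket is $2\pi i(k-l)$,
and for $k=l$ the bracket equals $kf^2(g/f)'$, which is non-zero as $f\neq g$.
So $\langle J,h\rangle\neq0$ for some normalized Hecke cusp form $h$ of weight $m$.
Its root number is $i^m=-1$, and $h\neq f$ since $m>k$. This proves (i).

\subsection{Maass forms}
Put
\[
J=\begin{cases}fg&\text{if $f$ and $g$ have opposite parity},\\[2pt]
y^2(f_xg_y-f_yg_x)&\text{if $f$ and $g$ have the same parity}.\end{cases}
\]
The second expression is a constant multiple of $Rf\cdot Lg-Lf\cdot Rg$, where $R$ and $L$ are the raising and lowering operators.
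In both cases $J$ is $SL_2(\Z)$-invariant, odd under $x\mapsto-x$, and $O(y^2e^{-4\pi y})$ as $y\to\infty$.

We claim that $J\neq0$. For the product this follows from real analyticity. In the other case write
\[
f=\sum_{n\geq1}c_f(n)\mathcal W_f(ny)\,\cs(2\pi nx),\qquad c_f(1)=1,
\]
and similarly for $g$. Here $\cs$ is $\cos$ or $\sin$ according to the common parity, and
\[
\mathcal W_f''=(4\pi^2-\lambda_fy^{-2})\mathcal W_f,\qquad
\mathcal W_f\sim e^{-2\pi y},\qquad\mathcal W'_f\sim-2\pi e^{-2\pi y},
\]
where $\lambda_f$ is the Laplace eigenvalue. If $\lambda_f\neq\lambda_g$, then
\[
y^{-2}J=2\pi\,\cs(2\pi x)\,\cs'(2\pi x)\,(\mathcal W_f\mathcal W_g'-\mathcal W_f'\mathcal W_g)(y)+O(e^{-6\pi y}),
\]
and the differential equation gives
\[
(\mathcal W_f\mathcal W_g'-\mathcal W_f'\mathcal W_g)(y)
=(\lambda_g-\lambda_f)\int_y^\infty\mathcal W_f(t)\mathcal W_g(t)\frac{dt}{t^2}
\sim\frac{\lambda_g-\lambda_f}{4\pi y^2}e^{-4\pi y}.
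\]
If $\lambda_f=\lambda_g$, let $n\geq2$ be the least index with $b=c_g(n)-c_f(n)\neq0$.
Replacing $g$ by $g-f$ does not change $J$, and we find
\[
y^{-2}J=-4\pi^2nb\,e^{-2\pi(n+1)y}\big(\sin(2\pi(n-1)x)+o(1)\big).
\]
This proves the claim.

Being odd, $J$ has zero constant term, so it has an $L^2$-expansion in odd Hecke-Maass cusp forms.
It decays faster than $f$, so it is not a multiple of $f$.
Therefore $\langle J,h\rangle\neq0$ for some odd normalized Hecke-Maass cusp form $h\neq f$, and such an $h$ has root number $-1$.
The representation $\phi=f\boxtimes h$ is unramified at all primes and has trivial central character.
Its archimedean component is induced from four characters of the same parity, so it has an $SO(4)$-fixed vector.
Thus $\phi$ is generated by a Hecke-Maass cusp form for $SL_4(\Z)$. This proves (ii). \qed

\begin{thebibliography}{GHS2009}

\bibitem[AP2024]{AP2024} P. Anamby and R. Pal,
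\emph{Determination of a pair of newforms from the product of their twisted central values},
arXiv:2401.12891, 2024.

\bibitem[BB2011]{BB2011} V. Blomer and F. Brumley,
\emph{On the Ramanujan conjecture over number fields}, Ann. of Math. 174, 581-605, 2011.

\bibitem[Bu1996]{Bu1996} K. Buzzard,
\emph{On the eigenvalues of the Hecke operator $T_2$}, J. Number Theory 57, 130-132, 1996.

\bibitem[Ca1973a]{Ca1973a} W. Casselman,
\emph{On some results of Atkin and Lehner}, Math. Ann. 201, 301-314, 1973.

\bibitem[Ca1973b]{Ca1973b} W. Casselman,
\emph{The restriction of a representation of $GL_2(k)$ to $GL_2(\mathfrak o)$}, Math. Ann. 206, 311-318, 1973.

\bibitem[CD2005]{CD2005} G. Chinta and A. Diaconu,
\emph{Determination of a $GL_3$ cuspform by twists of central $L$-values},
Int. Math. Res. Notices 2005, 2941-2967, 2005.

\bibitem[GHS2009]{GHS2009} S. Ganguly, J. Hoffstein and J. Sengupta,
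\emph{Determining modular forms on $SL_2(\mathbb Z)$ by central values of convolution $L$-functions},
Math. Ann. 345, 843-857, 2009.

\bibitem[GJ1978]{GJ1978} S. Gelbart and H. Jacquet,
\emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$},
Ann. Sci. \'Ecole Norm. Sup. 11, 471-542, 1978.

\bibitem[HK2004]{HK2004} M. Harris and S. Kudla,
\emph{On a conjecture of Jacquet}, in Contributions to Automorphic Forms, Geometry, and Number Theory,
Johns Hopkins University Press, 355-371, 2004.

\bibitem[Ki2004]{Ki2004} H. Kisilevsky,
\emph{Rank determines semi-stable conductor}, J. Number Theory 104, 279-286, 2004.

\bibitem[KL2020]{KL2020} C. I. Kuan and D. Lesesvre,
\emph{Quadratic twists of central values for $GL(3)$}, arXiv:2003.06645, 2020.

\bibitem[LL1979]{LL1979} J.-P. Labesse and R. P. Langlands,
\emph{$L$-indistinguishability for $SL(2)$}, Canad. J. Math. 31, 726-785, 1979.

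\bibitem[Liu2010]{Liu2010} S. C. Liu,
\emph{Determination of $GL(3)$ cusp forms by central values of $GL(3)\times GL(2)$ $L$-functions},
Int. Math. Res. Notices 2010, 4025-4041, 2010.

\bibitem[Lu1999]{Lu1999} W. Luo,
\emph{Special $L$-values of Rankin-Selberg convolutions}, Math. Ann. 314, 591-600, 1999.

\bibitem[LR1997]{LR1997} W. Luo and D. Ramakrishnan,
\emph{Determination of modular forms by twists of critical $L$-values}, Invent. Math. 130, 371-398, 1997.

\bibitem[Mi2025]{Mi2025} X. Miao,
\emph{Spectral reciprocity for the first moment of triple product $L$-functions and applications},
arXiv:2501.10418, 2025.

\bibitem[MV2010]{MV2010} P. Michel and A. Venkatesh,
\emph{The subconvexity problem for $GL_2$}, Publ. Math. IH\'ES 111, 171-271, 2010.

\bibitem[MW1989]{MW1989} C. M{\oe}glin and J.-L. Waldspurger,
\emph{Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22, 605-674, 1989.

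\bibitem[Mu2010]{Mu2010} R. Munshi,
\emph{On effective determination of modular forms by twists of critical $L$-values},
Math. Ann. 347, 963-978, 2010.

\bibitem[MS2015]{MS2015} R. Munshi and J. Sengupta,
\emph{On effective determination of Maass forms from central values of Rankin-Selberg $L$-function},
Forum Math. 27, 467-484, 2015.

\bibitem[Ne1959]{Ne1959} E. Nelson,
\emph{Analytic vectors}, Ann. of Math. 70, 572-615, 1959.

\bibitem[PZ1989]{PZ1989} A. N. Parshin and Yu. G. Zarhin,
\emph{Finiteness problems in Diophantine geometry}, Amer. Math. Soc. Transl. (2) 143, 35-102, 1989.

\bibitem[Pi2018]{Pi2018} Q. Pi,
\emph{Central values of $GL(2)\times GL(3)$ Rankin-Selberg $L$-functions with applications},
arXiv preprint, 2018.

\bibitem[Pr2007]{Pr2007} D. Prasad,
\emph{Relating invariant linear form and local epsilon factors via global methods},
Duke Math. J. 138, 233-261, 2007.

\bibitem[Ra2000]{Ra2000} D. Ramakrishnan,
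\emph{Modularity of the Rankin-Selberg $L$-series, and multiplicity one for $SL(2)$},
Ann. of Math. 152, 45-111, 2000.

\bibitem[Sh1977]{Sh1977} G. Shimura,
\emph{On the periods of modular forms}, Math. Ann. 229, 211-221, 1977.

\bibitem[Ta1979]{Ta1979} J. Tate,
\emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2, 3-26, 1979.

\bibitem[TZ2017]{TZ2017} J. Thorner and A. Zaman,
\emph{An explicit bound for the least prime ideal in the Chebotarev density theorem},
Algebra Number Theory 11, 1135-1197, 2017.

\bibitem[Ve2010]{Ve2010} A. Venkatesh,
\emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172, 989-1094, 2010.

\bibitem[Za2018]{Za2018} R. Zacharias,
\emph{Periods and reciprocity I}, arXiv:1809.10593, 2018.

\bibitem[Za2019]{Za2019} R. Zacharias,
\emph{Periods and reciprocity II}, arXiv:1912.01512, 2019.

\end{thebibliography}
\end{document}
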